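# Traveling pulses for nonlocal SIR models of antigenic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of influenza drift of Andreasen, Levin and Lin, in which infected and recovered hosts are distributed along a line of viral strains and interact through a cross-immunity kernel. Its endemic state is expected to be a traveling pulse whose speed is selected at the leading edge. So far, pulses have been constructed only in singular limits. We prove that, for every reproduction number larger than one and every monotone kernel, there is a slowest pulse and it has the predicted speed. We also prove that each speed carries at most one pulse, and that it carries one exactly up to a threshold value of the reproduction number.

The system has no comparison principle. Our proofs rest on the fact that two pulses can still be compared, provided the ratio of their infected densities is monotone and their total masses are ordered. The same method determines all pulses of the status-based model of Gog and Grenfell without demography, for an arbitrary kernel.

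**Contents.** 1. Introduction · 2. Assumptions and main results · 3. The decoupled equations · 4. Traveling pulses for the SIR system · 5. The status-based model

## 1. Introduction

Influenza A persists because mutations keep carrying the virus away from the immunity created by earlier infections. This process is called antigenic drift, and its description as a wave in a space of strains has a long history in mathematical biology; see for instance [4, 7, 9, 10, 11]. In 1996, V. Andreasen, S.A. Levin and J. Lin [1] proposed a model which couples the motion of this wave to the epidemic that drives it. The model was developed in [6] and recently extended by D. Gomez and J.B. Plotkin [5].

Strains are labeled by $x\in\mathbb R$. A host may be fully susceptible, infected by the strain $x$, or recovered with $x$ as its latest strain. The corresponding densities are $S(t)$, $i(t,x)$ and $r(t,x)$. Mutation acts on $i$ as a diffusion. A host recovered from $y$ has susceptibility $K(x-y)$ to the strain $x$, so it is immune to older strains and partly protected against newer ones. Writing $I=\int i\,dx$ and $R=\int r\,dx$, the system is

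$$
\begin{cases}
\dot S=\mu R_0+\omega I-(\mu+I)S,\\[2pt]
\partial_t i=\partial_{xx}i+i\Big(S+\displaystyle\int_{\mathbb R}K(x-y)\,r(t,y)\,dy-1\Big),\\[2pt]
\partial_t r=\nu i-r\Big(\mu+\displaystyle\int_{\mathbb R}K(y-x)\,i(t,y)\,dy\Big),\qquad S+I+R=R_0 .
\end{cases}\tag{1.1}
$$

Here $\mu,\nu,\omega$ are the rates of natural death, recovery and disease-induced death. Units are chosen so that the mean duration of infection, the diffusivity and the transmission rate equal one. The total population is then the reproduction number $R_0$. The original model has $\omega=0$. In [5], where $\omega$ is introduced, the population size varies in time, but the equations for the pulse profiles are the same as ours.

In simulations, solutions of (1.1) settle on a *traveling pulse*: $S$ is constant, while $i$ and $r$ depend only on $x-ct$. Far ahead of the pulse, strains grow at the rate $R_0-I-1$. The speed predicted in [5, 6] is the one selected by this leading edge,

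$$c=2\sqrt{R_0-I-1}.\tag{1.2}$$

This relation is implicit, because $I$ depends on the whole profile. The pulses of [5, 6] are obtained by formal expansions for weak mutation. The only rigorous result we know is due to Rivera and Li [12], who construct a wave by geometric singular perturbation theory, using a separation of time scales. To our knowledge, existence for general parameters has remained open, and so has uniqueness.

This article settles both questions, with no smallness condition and no regularity assumption on $K$. We obtain the following results:

- for every $R_0>1$ there is a slowest pulse, and it satisfies (1.2);
- for every speed there is at most one pulse, up to translation;
- a pulse of speed $c>0$ exists exactly when $1<R_0\le R^*(c)$, for a continuous threshold $R^*$, and (1.2) holds exactly at the threshold;
- if $R_0\le1+\nu$, the admissible speeds form a half-line, as for the Fisher-KPP equation.

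We also treat the status-based description of cross-immunity of Gog and Grenfell [4], in the continuous form without demography used in [13]. There $s(t,x)$ is the fraction of hosts susceptible to the strain $x$, and

$$\partial_t i=\partial_{xx}i+i\,(R_0s-1),\qquad \partial_t s=-s\,(H*i).\tag{1.3}$$

For (1.3) we find a complete picture for every $R_0$ and every kernel $H$.

The main difficulty in (1.1) is that information travels in both directions. The growth of $i$ depends on the values of $r$ to the left, whereas the decay of $r$ depends on the values of $i$ to the right. Moreover, the coupling is of predator-prey type, so the profiles cannot be compared pointwise.

We use three devices that Porretta and Rossi [8] applied to a nonlocal KPP equation and to a mean-field game: the Riccati equation for the logarithmic derivative, comparison through monotone ratios, and a fixed point argument which includes the critical waves. We combine them with the sliding method of Berestycki and Nirenberg [2]. The new point is Lemma 3.4. It states that, if $i_2/i_1$ is nondecreasing and nonconstant and $I_2\ge I_1$, then the cumulative recovered distribution of the second pulse cannot touch that of the first from below. For uniqueness the condition on the masses costs nothing, since the two pulses can be exchanged.

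Section 2 contains the precise statements. In Section 3 we study the equations for $i$ and $r$ separately and prepare the sliding and fixed point arguments. System (1.1) is treated in Section 4, and system (1.3) in Section 5.

## 2. Assumptions and main results

Throughout the paper we assume that

$$\mu\ge0,\qquad\omega\ge0,\qquad\nu>0,\qquad\mu+\nu+\omega=1,\tag{2.1}$$

$$K\text{ is nondecreasing and right-continuous},\quad K=0\text{ on }(-\infty,0),\quad K(+\infty)=1.\tag{2.2}$$

Thus $dK$ is a probability measure on $[0,\infty)$. For a measure $\pi$ we write $(h*\pi)(x)=\int h(x-z)\,d\pi(z)$.

### 2.1 Traveling pulses

Given integrable profiles $i,r$ and a constant $S$, we set

$$W(x)=\int_x^\infty i,\qquad U(x)=\int_x^\infty r,\qquad V(x)=S+\int_{-\infty}^x r .$$

The growth rate of the strains and the force of reinfection are

$$F=S-1+K*r=V*dK-1,\qquad \Lambda(x)=\int_x^\infty K(y-x)i(y)\,dy=\int W(x+z)\,dK(z).$$

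**Definition 2.1.** A *pulse* of (1.1) with speed $c\in\mathbb R$ consists of a constant $S\ge0$ and positive integrable functions $i\in C^2(\mathbb R)$, $r\in C^1(\mathbb R)$ such that

$$i''+ci'+Fi=0,\tag{2.3}$$

$$cr'=(\mu+\Lambda)r-\nu i,\tag{2.4}$$

$$(\mu+I)S=\mu R_0+\omega I,\qquad S+I+R=R_0.\tag{2.5}$$

We call $a:=F(+\infty)=R_0-I-1$ its *leading growth rate*. The pulse is *critical* if $a=c^2/4$, which is (1.2).

It is convenient to use $a$ as a parameter in place of $R_0=1+a+I$. Then (2.5) is equivalent to

$$S=1-\nu+\frac{\mu(a+\nu)}{\mu+I},\qquad R=\frac{(a+\nu)I}{\mu+I}.\tag{2.6}$$

In particular $V(+\infty)=S+R=1+a$.

A pulse of (1.3) is a solution depending on $x-ct$, with $i>0$ integrable, $0<s\le1$ and $s(+\infty)=1$.

### 2.2 Statement of the results

**Theorem 2.2.** *Assume (2.1)–(2.2). There is a continuous function $R^*$ on $(0,\infty)$, with $R^*(0^+)=1$ and $R^*(c)>1+c^2/4$, for which the following hold.*

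*(i) System (1.1) has a pulse with speed $c$ if and only if $c>0$ and $1<R_0\le R^*(c)$. This pulse is unique up to translation. It is critical if and only if $R_0=R^*(c)$.*

*(ii) For every $R_0>1$ there is a least admissible speed $c^*$, and the corresponding pulse is critical. Moreover, every $c\ge2\sqrt{R_0-1}$ is admissible.*

*(iii) If $1<R_0\le1+\nu$, pulses exist if and only if $c\ge c^*$, and the slowest one is the only critical one.*

*(iv) In every pulse, $i$ is strictly log-concave, and $-i'/i$ and $-r'/r$ tend to $c/2-\sqrt{c^2/4-a}$ at $+\infty$. For fixed $c$, the mass $I$ is a continuous increasing function of $R_0$.*

**Theorem 2.3.** *Let $H$ be any probability density on $\mathbb R$. System (1.3) has a pulse with speed $c$ if and only if $R_0>1$ and $c\ge2\sqrt{R_0-1}$. This pulse is unique up to translation, and $i$ is strictly log-concave.*

**Remark 2.4.**

(a) For human influenza $\nu$ is very close to $1$, so statement (iii) covers reproduction numbers up to about $2$.

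(b) We have not proved that $R^*$ is increasing on all of $(0,\infty)$. Hence, for $R_0>1+\nu$, we do not exclude gaps in the set of speeds, or further critical speeds, between $c^*$ and $2\sqrt{R_0-1}$. Statements (i), (ii) and (iv) have no such restriction.

(c) We make no claim about the stability of the pulses.

## 3. The decoupled equations

In this section $c>0$. We set

$$\lambda(t)=\frac c2-\sqrt{\frac{c^2}4-t},\qquad\text{so that}\quad -1\le\lambda(t)\le\frac{2t_+}{c}\quad\text{for }-1\le t\le \frac{c^2}4 .$$

### 3.1 The infected profile for a given growth rate

We call $F\in C^1(\mathbb R)$ a *growth rate* if $F'>0$ and $-1\le F(-\infty)<0<F(+\infty)\le c^2/4$. The first lemma is the Riccati analysis of [8, Section 3], adapted to integrable profiles.

**Lemma 3.1.** *Let $F$ be a growth rate. Equation (2.3) has a positive bounded solution $i$, unique up to a constant factor. The function $q=-i'/i$ solves*

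$$q'=q^2-cq+F,\tag{3.1}$$

*and the following hold.*

*(i) $q'>0$, $q\le\lambda(F)$ and $q(\pm\infty)=\lambda(F(\pm\infty))$.*

*(ii) If $\tilde q\le c/2$ is bounded and $\tilde q'\le\tilde q^2-c\tilde q+F$ on $\mathbb R$, then $\tilde q\le q$.*

*(iii) $\int Fi=0$ and $\int|F|i\le2(c+1)\max i$.*

*Proof.* The constant $\lambda(F(-\infty))$ is a sub-solution of (3.1), and $\lambda(F)$ is a super-solution. The solutions starting from the constant at $x=-n$ stay between the two. A subsequence converges to an entire solution $q$ with the same bounds.

Since $q\le\lambda(F)$, we have $q'\ge0$. The equation $q''=(2q-c)q'+F'$ then gives $q'>0$. The limits of $q$ are roots of the limiting right-hand sides of (3.1) and do not exceed $c/2$. This proves (i).

The function $i=\exp(-\int_0^xq)$ solves (2.3) and decays exponentially at both ends. The second solution $i(x)\int_x^0e^{-cy}i(y)^{-2}dy$ is unbounded at $-\infty$, which gives uniqueness.

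For (ii), the difference $d=\tilde q-q$ satisfies $d'\le(\tilde q+q-c)d$. The coefficient is negative, and is below $-c/2$ near $-\infty$. If $d$ were positive somewhere, it would be unbounded at $-\infty$.

Finally, $i'+ci=-\int_{-\infty}^xFi$. Letting $x\to+\infty$ gives $\int Fi=0$. At the zero $x_0$ of $F$ we get $\int|F|i=2i(x_0)(c-q(x_0))$, and $q\ge-1$. ∎

By (ii), $q$ is the only bounded solution of (3.1) below $c/2$. It therefore depends continuously on the growth rate $F$, for locally uniform convergence.

To start the sliding method we must compare tails. This is delicate for critical pulses and slowly converging kernels, and the next lemma handles both.

**Lemma 3.2.** *Let $F_1,F_2$ be growth rates with the same limit $a$ at $+\infty$, and let $i_1,i_2$ be given by Lemma 3.1. Suppose that, for a probability measure $\pi$, positive nonincreasing functions $h_1,h_2$ and a constant $C$,*

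$$h_j*\pi\le C(a-F_j),\qquad F_2-F_1\le C\,(h_1-h_2)_+*\pi,\qquad\int_{\mathbb R}\frac{(h_1-h_2)_+}{(h_1h_2)^{1/4}}<\infty .$$

*Then $\liminf_{x\to+\infty}i_2/i_1>0$.*

*Proof.* The functions $\psi_j=e^{cx/2}i_j$ are convex, and $p_j:=\psi_j'/\psi_j=c/2-q_j\ge\sqrt{a-F_j}$. Their product $P=\psi_1\psi_2$ satisfies

$$\big(P(q_2-q_1)\big)'=P(F_2-F_1).$$

Convexity gives $P(y+t)\ge P(y)\big(1+t\sqrt{p_1p_2(y)}\big)^2$ for $t\ge0$. Hence $P(y)\int_y^\infty P^{-1}\le(p_1p_2)^{-1/2}(y)$. Integrating twice, we obtain

$$\int_0^\infty(q_2-q_1)_+\le C'+\int_0^\infty\frac{(F_2-F_1)_+}{\big((a-F_1)(a-F_2)\big)^{1/4}} .$$

Let $T(z)=\pi([z,\infty))$. For every $z$ we have $(h_j*\pi)(y)\ge T(z)h_j(y-z)$. The last integral is therefore at most a constant times

$$\int T^{-1/2}d\pi\cdot\int_{\mathbb R}\frac{(h_1-h_2)_+}{(h_1h_2)^{1/4}} .$$

Since $\pi(\{T\le t\})\le t$, the first factor is at most $2$. Thus $(q_2-q_1)_+$ is integrable at $+\infty$, which proves the claim. ∎

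### 3.2 The recovered profile for a given infected one

We call a positive function $i\in C^1(\mathbb R)$ *admissible* if $q=-i'/i$ is bounded and nondecreasing, with $q(-\infty)<0<q(+\infty)$. We call it *strictly admissible* if moreover $q\in C^1$ and $q'>0$. For admissible $i$ we define

$$r(x)=\frac\nu c\int_x^\infty i(y)\exp\Big(-\frac1c\int_x^y(\mu+\Lambda)\Big)dy,\qquad\sigma=-\frac{r'}r .\tag{3.2}$$

This function solves (2.4), which can also be written

$$\nu i/r=\mu+\Lambda+c\sigma.\tag{3.3}$$

**Lemma 3.3.** *Let $i$ be admissible, with $q(-\infty)=-\kappa$ and $q(+\infty)=\bar q$. Then (3.2) is the only integrable solution of (2.4), and the following hold.*

*(i) $\dfrac{\nu i}{\mu+\Lambda+c\bar q}\le r\le\dfrac{\nu W}c$ and $-\dfrac{\mu+I}c\le\sigma\le\bar q$.*

*(ii) At $+\infty$, $r/i\to\nu/(\mu+c\bar q)$ and $\sigma\to\bar q$. At $-\infty$, $\liminf r/i\ge\nu/(\mu+I)$ and $\limsup\sigma\le-\min\{\kappa,(\mu+I)/c\}$.*

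*(iii) If $i$ is strictly admissible, then $\sigma U<r$ and $\sigma W\le i$.*

*Proof.* We rewrite (3.2) as

$$\frac ri(x)=\frac\nu c\int_0^\infty\exp\Big(-\int_x^{x+t}\Big(q+\frac{\mu+\Lambda}c\Big)\Big)dt .$$

Statement (i) follows from this formula, from (3.2)–(3.3), and from the fact that $\Lambda$ decreases from $I$ to $0$. The limits at $+\infty$ follow by dominated convergence. At $-\infty$, Fatou's lemma gives $\limsup\nu i/r\le(\mu+I-c\kappa)_+$, which completes (ii). In particular $r$ is integrable. No other solution is, because nonzero solutions of the homogeneous equation are increasing in modulus.

For (iii), it suffices to consider a point $x_0$ where $\beta:=\sigma(x_0)>0$. Set

$$b=\mu+c\beta+\Lambda,\qquad u=e^{\beta x}r,\qquad\eta=\nu e^{\beta x}i/b .$$

Then $cu'=b(u-\eta)$ and $u'(x_0)=0$. By (3.2), $u(x)$ is an average of $\eta$ over $(x,\infty)$ against a positive probability density.

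We claim that every critical point of $\eta$ is a strict maximum. At such a point, $-\Lambda'/b=q-\beta$, and this quantity is positive. Also

$$\Lambda''(x)=\int(qi)(x+z)\,dK(z)\ge-q(x)\Lambda'(x).$$

Therefore

$$(\log\eta)''=-q'-\frac{\Lambda''}b+\Big(\frac{\Lambda'}b\Big)^2\le-q'-\beta(q-\beta)<0 ,$$

as claimed.

Since $u(x_0)=\eta(x_0)$, the function $\eta$ is not monotone on $(x_0,\infty)$. So there is $x_1>x_0$ with $\eta'>0$ before $x_1$ and $\eta'<0$ after it. On $[x_1,\infty)$ we have $u<\eta$, hence $u'<0$. At any zero of $u'$ before $x_1$ we have $cu''=-b\eta'<0$. It follows that $u$ decreases on $(x_0,\infty)$, and so $U(x_0)<r(x_0)/\beta$.

Finally, integrating (2.4) gives $\nu W\le cr+(\mu+\Lambda)U$. Where $\sigma>0$, we deduce $\nu\sigma W\le(c\sigma+\mu+\Lambda)r=\nu i$. ∎

We come to the key comparison lemma. The case $\theta=1$, $c_1=c_2$ is enough for uniqueness. The general case serves to compare different speeds.

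**Lemma 3.4.** *Let $i_1,i_2$ be strictly admissible, with $I_2\ge I_1$ and with $\varrho:=i_2/i_1$ nondecreasing and nonconstant. Let $r_j$ be given by (3.2) with speeds $0<c_2\le c_1$. Let $\theta\in(0,1]$ and $x_0\in\mathbb R$, and assume that either $\theta=1$ or $U_1(x_0)\le\nu$. Then $V_2-\theta V_1$ does not attain its maximum over $\mathbb R$ at $x_0$.*

*Proof.* The ratio $W_2(x)/W_1(x)$ is the $i_1$-average of $\varrho$ over $(x,\infty)$. It exceeds the average over $\mathbb R$, which is $I_2/I_1\ge1$. Hence

$$W_2>W_1,\qquad \Lambda_2>\Lambda_1.\tag{3.4}$$

Put $D=r_2-\theta r_1$, $g=i_2-\theta i_1$ and $\gamma=c_1-c_2$. Then

$$c_2D'=(\mu+\Lambda_2)D+\theta r_1(\Lambda_2-\Lambda_1)-\nu g+\theta\gamma r_1'.\tag{3.5}$$

Suppose that $x_0$ is a maximum point. In the rest of the proof, integrals are over $(x_0,\infty)$ and functions outside integrals are evaluated at $x_0$.

We have $D=0$ and $D'\le0$. Moreover $\int(\mu+\Lambda_2)D\le0$, as one sees by integrating by parts, because $\Lambda_2$ decreases and the primitive of $D$ vanishing at $x_0$ is nonpositive. Evaluating (3.5) at $x_0$, and then integrating it, we get

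$$\nu g\ge\theta r_1(\Lambda_2-\Lambda_1-\gamma\sigma_1),\tag{3.6}$$

$$\nu\int g+\theta\gamma r_1\le\theta\int r_1(\Lambda_2-\Lambda_1).\tag{3.7}$$

*Case $\theta=1$.* Let $e=\varrho(x_0)-1$. By (3.6), (3.4) and (3.3),

$$\nu e\,i_1>-\gamma\sigma_1r_1\ge-\gamma\nu i_1/c_1 ,$$

so $ec_1+\gamma>0$.

On $[x_0,\infty)$ write $g=e\,i_1+g_0$, where $g_0\ge0$. Accordingly $\Lambda_2-\Lambda_1=e\Lambda_1+\Lambda_0$, where $\Lambda_0(x)=\int_x^\infty K(y-x)g_0(y)dy$ is nonincreasing. By (3.3), inequality (3.6) reads

$$\Lambda_0\le e\mu+(ec_1+\gamma)\sigma_1 .$$

By (2.4) we have $\int(\nu i_1-r_1\Lambda_1)=\mu U_1+c_1r_1$. Thus (3.7) gives

$$e\mu U_1+(ec_1+\gamma)r_1\le\int r_1\Lambda_0\le U_1\Lambda_0 .$$

Together these inequalities give $(ec_1+\gamma)(r_1-\sigma_1U_1)\le0$, which contradicts Lemma 3.3(iii).

*Case $\theta<1$ and $U_1\le\nu$.* By (3.6), $\nu g\ge-\theta\gamma\sigma_1r_1$. Since $g/i_1$ is nondecreasing, Lemma 3.3(iii) yields

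$$\nu\int g_-\le\theta\gamma(\sigma_1)_+\,r_1W_1/i_1\le\theta\gamma r_1 .$$

Also $i_2-i_1\le g$, so $\Lambda_2-\Lambda_1\le\int g_+$ on $[x_0,\infty)$. Then (3.7) gives

$$\nu\int g_+\le\theta U_1\int g_+\le\theta\nu\int g_+ .$$

This is impossible, since $\int g>0$ by (3.4). ∎

### 3.3 Sliding and fixed point tools

**Lemma 3.5.** *Let $f_1,f_2$ be bounded, continuous and strictly increasing, with $f_2(\pm\infty)\le f_1(\pm\infty)$ and $f_2(+\infty)>f_1(-\infty)$. Assume that $f_1$ is $C^1$ with $f_1'>0$ near $\pm\infty$. Assume that $f_2\in C^2$, $f_2'>0$, and that $f_2''/f_2'$ is bounded, with positive lower limit at $-\infty$ and negative upper limit at $+\infty$. Suppose finally that*

$$\liminf_{+\infty}f_2'/f_1'>0\ \text{ if }f_2(+\infty)=f_1(+\infty),\qquad\limsup_{-\infty}f_2'/f_1'<\infty\ \text{ if }f_2(-\infty)=f_1(-\infty).$$

*Then some translate $f$ of $f_2$ satisfies $f\le f_1$ together with one of the following:*

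*(a) $f=f_1$ at some point;*

*(b) $f(+\infty)=f_1(+\infty)$ and $\liminf_{+\infty}f'/f_1'\le1$;*

*(c) $f(-\infty)=f_1(-\infty)$ and $\limsup_{-\infty}f'/f_1'\ge1$.*

*Proof.* For some $\delta>0$, a shift by $\ell>0$ to the right multiplies $f_2'$ by at least $e^{\delta\ell}$ near $+\infty$, and by at most $e^{-\delta\ell}$ near $-\infty$. Hence, for some $\ell$, the inequality $f_2(\cdot-\ell)\le f_1$ holds outside a compact interval. Increasing $\ell$ preserves it there and eventually gives it on that interval too. It fails for very negative $\ell$.

Let $f$ correspond to the least $\ell$ for which the inequality holds on $\mathbb R$, and suppose that (a), (b), (c) all fail. Since $f''/f'$ is bounded, $f(\cdot+h)\le f_1$ holds outside a fixed compact interval for all small $h>0$. As (a) fails, it also holds on that interval for small $h$. This contradicts minimality. ∎

Let $X$ be the set of nondecreasing functions $q$ with $q(0)=0$, $-1\le q\le c/2$ and Lipschitz constant at most $(1+c/2)^2$, for which $\exp(-\int_0^xq)$ is integrable. For $q\in X$ define

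$$\phi=m\exp\Big(-\int_0^xq\Big),\qquad\Phi(x)=\int_x^\infty\phi,\qquad E_\varepsilon=\{\varepsilon\le\Phi\le1-\varepsilon\},$$

where $m=m(q)$ is such that $\int\phi=1$. Thus $m=\max\phi\le1$. By log-concavity, $\phi/\Phi$ is nondecreasing and $\phi/(1-\Phi)$ is nonincreasing. Comparing with the values at $0$ gives

$$m\min\{\Phi,1-\Phi\}\le\phi\le m.\tag{3.8}$$

The sets $X_t=\{q\in X:m(q)\ge t\}$ are convex, and compact for locally uniform convergence. On $X_t$ we have $\phi(x)\le1/|x|$ and, more precisely, $\phi(x)/m\le1/(t|x|)$. By log-concavity, the densities $\phi$ therefore decay exponentially, uniformly on $X_t$. In particular $m$ is continuous on $X_t$.

**Proposition 3.6.** *Suppose that each $q\in X$ is assigned a growth rate $F[q]$ in such a way that:*

*(H1) $\int\phi\,F[q]=0$;*

*(H2) $q\mapsto F[q]$ is continuous on each $X_t$, for locally uniform convergence;*

*(H3) for each $\varepsilon\in(0,\frac14]$ there is $\delta_\varepsilon>0$ such that $F[q]'\ge\delta_\varepsilon m$ on $E_\varepsilon$ whenever $m\le\delta_\varepsilon$.*

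*Then there is $q\in X$ for which $\phi$ solves (2.3) with $F=F[q]$. Every such $q$ satisfies $m(q)>m_0$, where $m_0>0$ depends only on the numbers $\delta_\varepsilon$ and on an upper bound for $c$.*

*Proof.* Let $\tilde q$ be the solution of (3.1) given by Lemma 3.1 for $F=F[q]$, and let $\xi$ be its zero. Set $\mathcal Tq=\tilde q(\cdot+\xi)\in X$. Since $\tilde q$ is strictly increasing, $\mathcal T$ is continuous on each $X_t$.

If $\mathcal Tq=q$, then $\phi(\cdot-\xi)$ solves (2.3), so $\int\phi(\cdot-\xi)F=0$. As $F$ is increasing, (H1) forces $\xi=0$. Thus the fixed points of $\mathcal T$ are exactly the desired functions.

We now show that $\mathcal T$ concentrates wide profiles. Let $m=m(q)$ be small, and let $x_0$ be the zero of $F$. Let $x_0'$ be the point of $E_{1/4}$ closest to $x_0$. The part of $E_{1/4}$ at distance at least $1/(8m)$ from $x_0'$ has $\phi$-mass at least $1/4$. On it $|F|\ge\delta_{1/4}/8$, by (H3). Hence $\int|F|\phi\ge\delta_{1/4}/32$.

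By (H1) and the bounds on $F$, it follows that $x_0\in E_{2\varepsilon_0}$, for some $\varepsilon_0>0$ independent of $q$. Since $|\Phi'|\le m$, a second use of (H3) gives

$$|F(x)|\ge\delta_{\varepsilon_0}\min\{m|x-x_0|,\varepsilon_0\}\qquad\text{for all }x .$$

Let $\tilde m=m(\mathcal Tq)$. The probability density solving (2.3) has at least half of its mass at distance at least $1/(4\tilde m)$ from $x_0$. By Lemma 3.1(iii),

$$2(c+1)\tilde m\ge\tfrac12\delta_{\varepsilon_0}\min\{m/(4\tilde m),\varepsilon_0\}.$$

So $\tilde m\ge\delta\sqrt m$ for some $\delta>0$. Consequently there is $m_0>0$ such that $m(\mathcal Tq)>m(q)$ whenever $m(q)\le m_0$. This proves the last assertion.

We may take $m_0$ so small that $X_{m_0}\ne\emptyset$. By compactness and the continuity of $\mathcal T$, the quantity $m(\mathcal Tq)$ has a positive lower bound $m_1$ on $X_{m_0}$. Then $\mathcal T$ maps $X_t$ into itself for $t=\min\{m_0,m_1\}$, and the Schauder–Tychonoff theorem [3] gives a fixed point. ∎

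## 4. Traveling pulses for the SIR system

In this section the parameter is $a$, and pulses with different values of $R_0$ may be compared with one another.

### 4.1 First properties and necessary conditions

**Proposition 4.1.** *Every pulse has $c>0$, $S<1$ and $0<a\le c^2/4$. Its function $F$ is a growth rate, $i$ is strictly admissible, and $r$ is given by (3.2). Moreover,*

$$I\le 4a(\mu+2a)/\nu\qquad\text{if }a\le\nu/4.\tag{4.1}$$

*Proof.* The function $F$ is bounded and strictly increasing. As $i$ is integrable, interior estimates for (2.3) give $i,i'\to0$ at $\pm\infty$. Hence $\int Fi=0$, and so $S-1=F(-\infty)<0<a$.

It follows that $i'+ci=-\int_{-\infty}^xFi>0$ everywhere. At a maximum point of $i$ this gives $c>0$. If $a>c^2/4$, then $e^{cx/2}i$ would oscillate at $+\infty$, so $a\le c^2/4$. Lemma 3.3 is not yet available, but (2.4) shows that $r'$ is integrable, so $r$ is bounded and $F'=r*dK>0$ is continuous. Lemmas 3.1 and 3.3 now apply.

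For any admissible $i$, with $r$ given by (3.2), integration of (2.4) gives $\mu R+\int\Lambda r=\nu I$. Therefore

$$\Gamma[i]:=\int\Big(1-\frac\Lambda I\Big)r=\frac{(\mu+I)R}I-\nu ,\tag{4.2}$$

and the second condition in (2.6) is equivalent to $\Gamma[i]=a$. Using $\Lambda\le W$ and Lemma 3.3(i), we find

$$\Gamma[i]\ge\nu\int_0^I\frac{(1-w/I)\,dw}{\mu+c\bar q+w}\ge\frac{\nu I}{2(\mu+c\bar q+I)}.\tag{4.3}$$

For a pulse, $c\bar q=c\lambda(a)\le2a$, and (4.1) follows. ∎

### 4.2 Comparison of pulses

**Proposition 4.2.** *Two pulses with the same speed such that $I_2\ge I_1$ and $a_2\le a_1$ are translates of each other.*

*Proof.* By (2.6), $S_2\le S_1$. If $S_2=S_1$, then $\mu=0$ or $I_1=I_2$, and in both cases

$$\frac{\mu+I_2}{\mu+I_1}=\frac{I_2}{I_1}.\tag{4.4}$$

*Step 1. Lemma 3.5 applies to $f_j=V_j$.* In view of Lemma 3.3, only the two tail conditions need checking.

Suppose $a_1=a_2=a$. We use Lemma 3.2 with $\pi=dK$ and $h_j=U_j$, noting that $a-F_j=U_j*dK$. At $+\infty$, both $U_j$ are $e^{-(\lambda(a)+o(1))x}$. At $-\infty$, $(U_1-U_2)_+\le V_2-S_2$ is exponentially small, because the total recovered masses satisfy $R_2\ge R_1$. Thus $\liminf_{+\infty}i_2/i_1>0$. By Lemma 3.3(ii) the same holds for $r_2/r_1$.

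Suppose $S_1=S_2$. The functions $F_j-F_j(-\infty)\le V_j-S_j$ are exponentially small at $-\infty$. By Lemma 3.1(i), so are the functions $q_j-q_j(-\infty)$. As $q_1(-\infty)=q_2(-\infty)$, we get $i_2\le Ci_1$ on $(-\infty,0]$. Since $I_2\ge I_1$, the function $(W_1-W_2)_+$ is integrable on $\mathbb R$, and so is $(\Lambda_1-\Lambda_2)_+$. For $x\le0$,

$$r_j(x)=r_j(0)\,e^{-\frac1c\int_x^0(\mu+\Lambda_j)}+\frac\nu c\int_x^0i_j(y)\,e^{-\frac1c\int_x^y(\mu+\Lambda_j)}dy .$$

Hence $r_2\le C'r_1$ on $(-\infty,0]$.

After a translation, we therefore have $V_2\le V_1$ and one of the alternatives (a), (b), (c).

*Step 2. We have $V_2\equiv V_1$.* Suppose not. Then $F_2\le F_1$ and $F_2\not\equiv F_1$. By Lemma 3.1(ii), $q_2\le q_1$ and $q_2\not\equiv q_1$. So $\varrho=i_2/i_1$ is nondecreasing and nonconstant, and

$$\varrho(-\infty)<I_2/I_1<\varrho(+\infty).$$

Alternative (a) is excluded by Lemma 3.4 with $\theta=1$.

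If $a_1=a_2$, Lemma 3.3(ii) gives $r_2/r_1\to\varrho(+\infty)>1$ at $+\infty$. This excludes (b).

Finally let $S_1=S_2$. For $D=r_2-\theta r_1$, equation (3.5) becomes

$$cD'-(\mu+\Lambda_2)D=i_1\Big[\theta\Big(\nu+(\Lambda_2-\Lambda_1)\frac{r_1}{i_1}\Big)-\nu\varrho\Big].$$

By Lemma 3.3(ii) and (4.4), the lower limit of the bracket at $-\infty$ is at least $\nu(\theta I_2/I_1-\varrho(-\infty))$. The bracket increases with $\theta$, by (3.4). So there are $\theta_0<1$ and $x_1$ such that it is positive on $(-\infty,x_1]$ for all $\theta\ge\theta_0$.

Since $V_2<V_1$ and $S_1=S_2$, there is $x_2\le x_1$ with $r_2(x_2)<r_1(x_2)$. Choose $\theta\in[\theta_0,1)$ with $D(x_2)<0$. On $(-\infty,x_1]$ the function $D$ can cross zero only upward. Hence $r_2<\theta r_1$ on $(-\infty,x_2]$, which excludes (c). This is a contradiction.

*Step 3. Conclusion.* We now have $r_1=r_2$ and $F_1=F_2$, so $i_2=Ci_1$ by Lemma 3.1. If $C\ne1$, subtracting the two equations (2.4) gives $\Lambda_1r_1=\nu i_1$. Then $cr_1'=\mu r_1$, which is incompatible with integrability. ∎

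**Proposition 4.3.** *If $R_0\le1+\nu$, no pulse is slower than a critical pulse with the same $R_0$.*

*Proof.* Suppose that pulse 1 is critical and that $c_2<c_1$. Then $a_2\le c_2^2/4<a_1$, and so $I_2>I_1$. Set

$$\theta=\frac{c_2}{2c_1-c_2}\in(0,1),\qquad\Psi(v)=\min\{v,\,1+\theta(v-1)\}.$$

We apply Lemma 3.5 to $f_1=\Psi(V_1)$ and $f_2=V_2$.

Since $\theta c_1^2>c_2^2$, we have $f_2(+\infty)<f_1(+\infty)$. If $\mu>0$, then (2.6) also gives $f_2(-\infty)<f_1(-\infty)$.

If $\mu=0$, then $F_j(-\infty)=-\nu$ and $\kappa_j:=-q_j(-\infty)=\sqrt{c_j^2/4+\nu}-c_j/2$. Put $k_j=\min\{\kappa_j,I_j/c_j\}$, so that $k_2>k_1$. By Lemma 3.3, $r_1\ge\delta e^{k_1x}$ and $r_2\le e^{(k_2+o(1))x}$ as $x\to-\infty$. Hence $f'/f_1'\to0$ at $-\infty$ for every translate $f$ of $f_2$.

In all cases, after a translation, $V_2\le\Psi(V_1)$ with equality at some point $x_0$.

As $\Psi$ is concave, Jensen's inequality gives $F_2\le\min\{F_1,\theta F_1\}$. By Lemma 3.1(i), $q_2\le2(F_2)_+/c_2$. Therefore

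$$F_2+(c_1-c_2)q_2\le F_2+(\theta^{-1}-1)(F_2)_+\le F_1 .$$

This means that $q_2'\le q_2^2-c_1q_2+F_1$, and Lemma 3.1(ii) gives $q_2\le q_1$. The two functions differ at $+\infty$, so $i_2/i_1$ is nondecreasing and nonconstant.

If $V_1(x_0)\le1$, then $x_0$ is a maximum point of $V_2-V_1$. If $V_1(x_0)>1$, it is a maximum point of $V_2-\theta V_1$, and $U_1(x_0)<a_1<R_0-1\le\nu$. Both cases contradict Lemma 3.4. ∎

### 4.3 Construction of the pulses

Let $\mathcal P=\{(c,a):c>0,\ 0<a\le c^2/4\}$.

**Proposition 4.4.** *For every $(c,a)\in\mathcal P$ there is a pulse with speed $c$ and leading growth rate $a$, unique up to translation. Its mass $\mathcal I(c,a)$ is continuous on $\mathcal P$ and strictly increasing in $a$.*

*Proof.* Uniqueness and monotonicity follow from Proposition 4.2. For existence we use Proposition 3.6.

*Definition of $F[q]$.* Fix $q\in X$. Let $\Lambda_\phi(x)=\int\Phi(x+z)dK(z)$, which decreases strictly from $1$ to $0$. For $i=I\phi$, we substitute $y-x=ct/(\mu+I)$ in (3.2) and use (4.2) to get

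$$\Gamma[I\phi]+\nu=\nu\int_{\mathbb R}\phi(y)\int_0^\infty\exp\Big(-t+\frac I{\mu+I}\int_0^t\Big[1-\Lambda_\phi\Big(y-\frac{c\tau}{\mu+I}\Big)\Big]d\tau\Big)dt\,dy .$$

The integrand increases strictly with $I$, and the exponent tends to $-t$ as $I\to0$. So $\Gamma[I\phi]$ is continuous and strictly increasing in $I$, and tends to $0$ as $I\to0$. By the first inequality in (4.3), it tends to $+\infty$ as $I\to\infty$.

Let $I$ be the unique value for which $\Gamma[I\phi]=a$. Define $r$ by (3.2) and $S$ by (2.6), and set $F[q]=S-1+K*r$. Then $F[q]'>0$, $F[q]\ge-1$ and $F[q](+\infty)=a$. Moreover,

$$\int\phi\,F[q]=S-1+\frac1I\int\Lambda r=S-1+\nu-\frac{\mu R}I=0 .$$

So $F[q]$ is a growth rate and (H1) holds.

*Verification of (H2).* Let $(c,q,I)$ converge, with $m(q)$, $c$ and $I$ bounded away from $0$. Then $\Lambda$ converges uniformly, and $r$ converges pointwise.

The functions $r$ also decay exponentially, with uniform constants. At $+\infty$ this follows from $r\le\nu W/c$. At $-\infty$ it follows from (3.2), since $\Lambda\ge\Lambda(0)$ on $(-\infty,0]$. Hence $r$ converges in $L^1$, and $\Gamma$ is jointly continuous.

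By strict monotonicity, the value $I$ chosen above depends continuously on $(c,a,q)$. So does $F[q]$, in the uniform norm.

*Verification of (H3).* We first bound $I$ from below. From $\mu R\le\nu I$ and (2.6) we get $I\ge a\mu$.

Next, choose $L$ with $(1-K(L))(1+a)\le a/2$, so that $K(L)\ge1/2$. We have

$$1-\Lambda_\phi(y)\le(1-K(L))+(1-\Phi(y+L)),\qquad R\le1+a,\qquad r\le I\Phi/c .$$

Inserting these bounds in (4.2) and using (3.8), we obtain

$$\frac a2\le\frac Ic\int\Phi(y)\big(1-\Phi(y+L)\big)dy\le\frac Ic\Big(L+\frac1m\Big).$$

Thus $I/(\mu+I)$ and $I/m$ have positive lower bounds independent of $q$.

Let $x\in E_\varepsilon$ and $\Delta=\min\{c/(\mu+I),\,\varepsilon/(2m)\}$. By (3.8), $\phi\ge\varepsilon m/2$ on $[x,x+\Delta]$. Then (3.2) gives

$$r(x)\ge\frac{\nu\varepsilon}{2c\,\mathrm e}\,I\Delta\,m\ge\delta'_\varepsilon m .$$

If $m\le\varepsilon/(2L)$, then $[x-L,x]\subset E_{\varepsilon/2}$. Therefore $F[q]'(x)=(r*dK)(x)\ge\delta'_{\varepsilon/2}\,m/2$. This is (H3), with constants that are locally uniform in $(c,a)\in\mathcal P$.

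*Conclusion.* Proposition 3.6 gives $q$ such that $(S,I\phi,r)$ solves (2.3), (2.4) and (2.6). This is the required pulse.

Now let $(c_n,a_n)\to(c,a)$ in $\mathcal P$, and let $q_n$ be the corresponding fixed points. By Proposition 3.6, $m(q_n)$ is bounded away from $0$. So a subsequence converges locally uniformly to some $q\in X$. By the joint continuity proved above, $q$ solves (3.1) with $F=F[q]$ and the masses converge. The limit is thus the pulse associated with $(c,a)$, and $\mathcal I$ is continuous. ∎

### 4.4 The family of all pulses

**Proof of Theorem 2.2.** Define

$$R^*(c)=1+\frac{c^2}4+\mathcal I\Big(c,\frac{c^2}4\Big).$$

This function is continuous and exceeds $1+c^2/4$. By (4.1), $R^*(0^+)=1$.

(i) By Propositions 4.1 and 4.4, the pulses with speed $c>0$ are parametrized by $a\in(0,c^2/4]$, and there are none with $c\le0$. Their reproduction number is $R_0=1+a+\mathcal I(c,a)$. This is a continuous increasing function of $a$, and it tends to $1$ as $a\to0$ by (4.1). It therefore maps $(0,c^2/4]$ bijectively onto $(1,R^*(c)]$.

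(ii) For $R_0>1$, the set $\{c>0:R^*(c)\ge R_0\}$ is closed, is bounded away from $0$, and contains $[2\sqrt{R_0-1},\infty)$. At its minimum $c^*$, continuity gives $R^*(c^*)=R_0$. By (i), the corresponding pulse is critical.

(iii) By Proposition 4.3, $c^*$ is the only solution of $R^*(c)=R_0$. Since $R^*(c)>R_0$ for large $c$, this inequality holds for all $c>c^*$.

(iv) This follows from Lemmas 3.1(i) and 3.3(ii), and from the bijection in (i). ∎

## 5. The status-based model

**Proof of Theorem 2.3.** A pulse of (1.3) satisfies $cs'=s\,(H*i)$. Since $0<s\le1$ and $s(+\infty)=1$, this forces $c>0$ and $s=\exp(-H*W/c)$. The problem thus reduces to (2.3) with

$$F=R_0\exp\Big(-\frac1cH*W\Big)-1,\qquad F(+\infty)=R_0-1 .$$

As in Proposition 4.1, we must have $0<R_0-1\le c^2/4$, and $F$ is a growth rate. Log-concavity then follows from Lemma 3.1. We assume these conditions on $R_0$ and $c$ from now on.

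*Uniqueness.* Take two pulses with the same speed, labeled so that $I_2\ge I_1$. We apply Lemma 3.5 to $f_j=-W_j$.

The condition at $+\infty$ follows from Lemma 3.2, with $d\pi=H\,dz$ and $h_j=W_j$. The condition at $-\infty$ is needed only if $I_1=I_2$. In that case $W_2-W_1$ is integrable on $\mathbb R$, and hence so is $F_2-F_1$. The bounded function $d=q_2-q_1$ solves

$$d'=(q_1+q_2-c)d+F_2-F_1,$$

with a coefficient below $-c$ near $-\infty$. So $d$ is integrable at $-\infty$, and $i_2/i_1$ is bounded there.

After a translation, $W_2\ge W_1$ and one of (a), (b), (c) holds. Suppose $W_2\not\equiv W_1$. Then $F_2\le F_1$ and $F_2\not\equiv F_1$, so $\varrho=i_2/i_1$ is nondecreasing and nonconstant by Lemma 3.1(ii). As in (3.4), $W_2>W_1$ everywhere. Also $\varrho(+\infty)>1$, and $\varrho(-\infty)<1$ if $I_1=I_2$. This excludes all three alternatives. Hence $W_2\equiv W_1$.

*Existence.* For $q\in X$ set

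$$F[q]=R_0\exp\Big(-\frac Ic H*\Phi\Big)-1 .$$

As $I$ runs over $(0,\infty)$, the integral $\int\phi F[q]$ decreases continuously and strictly from $R_0-1$ to $-1$. We choose the value of $I$ that makes it vanish. Then $F[q]$ is a growth rate, (H1) and (H2) hold, and $I\ge c\log R_0$.

Choose $L$ with $\int_{-L}^LH\ge1/2$. If $m\le\varepsilon/(2L)$, then $H*\Phi\ge\varepsilon/4$ on $\{\Phi\ge\varepsilon\}$. By (3.8), we also have $H*\phi\ge\varepsilon m/4$ on $E_\varepsilon$.

The first bound and (H1) give

$$1\le R_0\big(\varepsilon+e^{-I\varepsilon/(4c)}\big).$$

Taking $\varepsilon=1/(2R_0)$, we see that $I$ is bounded above for small $m$. Since

$$F[q]'\ge\frac Ic\,R_0\,e^{-I/c}\,H*\phi ,$$

the second bound gives (H3). Proposition 3.6 provides the pulse $i=I\phi$. ∎
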